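\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Elim}{Elim}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sparse Nullstellensatz by induction on convex sets]{Sparse Nullstellensatz and resultants\\ by induction on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of D'Andrea and Jeronimo on Koszul complexes of sparse Laurent polynomials: the criterion for exactness, the sparse Nullstellensatz, and the formula for the sparse resultant as a determinant. All three follow from one induction, in which a convex set is written as the intersection of two convex sets with more recession directions. The proof uses no sheaf cohomology and no mixed volumes, and it works in every characteristic.
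\end{abstract}

\maketitle

\section{Introduction and statement of the results}

By Hilbert's Nullstellensatz, polynomials $f_1,\dots,f_k$ in $n$ variables with no common zero satisfy a B\'ezout identity $g_1f_1+\dots+g_kf_k=1$. Finding the $g_i$ is a problem of linear algebra once one knows which monomials they may involve. If the $f_i$ have degrees $d_i$ and no common zero even in projective space, the answer is classical: the Koszul complex of their homogenizations is exact in every degree $d\ge d_1+\dots+d_k-n$. For $k=n+1$ its determinant in such a degree is the resultant. D'Andrea and Jeronimo \cite{DJ} extended both facts to sparse systems. The purpose of this paper is to prove their theorems by elementary means.

Fix nonempty finite sets $\cA_1,\dots,\cA_k\subset\Z^n$ with convex hulls $P_1,\dots,P_k$, and assume throughout that $P:=P_1+\dots+P_k$ has dimension $n$. For $J\subset\{1,\dots,k\}$ put $P^J:=\sum_{i\notin J}P_i$, the empty sum being $\{0\}$. Let $R$ be a commutative ring and let
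\begin{equation}\label{fi}
f_i=\sum_{b\in\cA_i}f_{i,b}\,t^b\in R[t^{\pm1}]:=R[t_1^{\pm1},\dots,t_n^{\pm1}],\qquad 1\le i\le k,
\end{equation}
where some coefficients may be zero. For $D\subset\R^n$, write $R[D]$ for the free $R$-module spanned by the monomials $t^m$ with $m\in D\cap\Z^n$. To a convex set $C\subset\R^n$ we attach the complex $\Kos(C)$ with terms and differentials
\begin{gather*}
\Kos(C)_j:=\bigoplus_{|J|=j}R[C+P^J]\,e_J\qquad(0\le j\le k),\\
\Psi_j(g\,e_J):=\sum_{\ell=1}^j(-1)^{\ell+1}f_{i_\ell}\,g\,e_{J\setminus\{i_\ell\}}\qquad(J=\{i_1<\dots<i_j\}).
\end{gather*}
It is a subcomplex of $\Kos(\R^n)$, which is the usual Koszul complex of $f_1,\dots,f_k$ over $R[t^{\pm1}]$. Its last map is $\Psi_1(g_1,\dots,g_k)=\sum_i g_if_i$.

\begin{example}\label{running}
Let $n=1$, $f_1=a_0+a_1t^2$, $f_2=b_0+b_1t^2$ and $C=\{\frac12\}$. Then $\Kos(C)$ consists of the Sylvester map
\[
\langle t,t^2\rangle\oplus\langle t,t^2\rangle\longrightarrow\langle t,t^2,t^3,t^4\rangle,
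\]
whose determinant is $\pm(a_0b_1-a_1b_0)^2$.
\end{example}

The results of \cite{DJ} concern a graded piece, of degree $\alpha_\delta+\alpha_P+\alpha_Q$, of a Koszul complex over a Cox ring. Here $Q$ is an integral polytope and $\delta\in\Q^n$. We check in Section \ref{toric} that this piece, with its monomial bases, is $\Kos(Q+\varepsilon\delta)$ for small $\varepsilon>0$. So our first statement contains \cite[Theorem 1.7]{DJ}, with the necessary proviso explained in Remark \ref{empty}.

When $R=K$ is a field, let $X_P$ be the toric variety of $P$ over $\overline K$, and let $F_1,\dots,F_k$ be the homogenizations of the $f_i$ in its Cox ring.

\begin{theorem}\label{main}
Let $K$ be any field, $f_1,\dots,f_k\in K[t^{\pm1}]$ as in \eqref{fi}, and $C\subset\R^n$ a nonempty convex set. Consider the conditions:
\begin{enumerate}
\item $F_1,\dots,F_k$ have no common zero in $X_P$;
\item $\Kos(C)$ is exact;
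\item the map $\Psi_1$ of $\Kos(C)$ is onto.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $C$ is bounded and $C+P$ contains a lattice point, the three conditions are equivalent.
\end{theorem}

A special case is the sparse Nullstellensatz \cite[Theorem 1.9]{DJ}, here with no restriction on $\delta$ or on the characteristic.

\begin{theorem}\label{nss}
Let $K$ be any field, $Q$ a polytope and $\delta\in\R^n$. If $F_1,\dots,F_k$ have no common zero in $X_P$, then every $g\in K[P+Q+\delta]$ can be written as
\[
g=g_1f_1+\dots+g_kf_k\quad\text{with}\quad g_i\in K\Big[\sum_{j\ne i}P_j+Q+\delta\Big].
\]
The converse holds if $P+Q+\delta$ contains a lattice point.
\end{theorem}

\begin{remark}\label{empty}
The lattice point condition is not stated in \cite{DJ}, but it cannot be omitted. When it fails the whole complex is zero, because $C+P$ contains a lattice translate of each $C+P^J$. Then (2) and (3) hold for every system. For instance, take $n=3$, $f_1=1+t_1+t_2$, $f_2=f_3=f_4=1+t_3$, $Q=\{0\}$ and $\delta=(\frac13,\frac13,0)$. Here one may take $\varepsilon=1$, and $P+\delta$ has no lattice point, yet $(1,-2,-1)$ is a common zero. Thus Theorems \ref{main} and \ref{nss} give the equivalences of \cite{DJ} in every case in which the complex is nonzero.
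\end{remark}

Now let $k=n+1$. Let $A:=\Z[c_{i,b}]$ be the polynomial ring with one indeterminate for each $i$ and each $b\in\cA_i$, and let $f_i^g:=\sum_{b\in\cA_i}c_{i,b}t^b$ be the generic polynomials. Denote by $\Res\in A$ the sparse resultant of $\cA_1,\dots,\cA_{n+1}$, whose definition is recalled in Section \ref{sr}. The next statement contains \cite[Theorem 1.11]{DJ}, and reduces to a sign the rational factor left undetermined there.

\begin{theorem}\label{det}
Let $C\subset\R^n$ be a nonempty bounded convex set. The complex $\Kos(C)$ of $f_1^g,\dots,f_{n+1}^g$ is exact over $\Q(c_{i,b})$, and:
\begin{enumerate}
\item its determinant in the monomial bases is $\pm\Res$;
\item the $\gcd$ in $A$ of the maximal minors of $\Psi_1$ is $\pm\Res$;
\item if $\Res\ne\pm1$, $K$ is any field and $f_1,\dots,f_{n+1}\in K[t^{\pm1}]$ are as in \eqref{fi}, then their complex $\Kos(C)$ is exact if and only if $\Res(f_1,\dots,f_{n+1})\neq0$.
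\end{enumerate}
\end{theorem}

The case $Q=\{0\}$, $\delta=0$ of Theorem \ref{nss} is due to Tuitman \cite{Tui}, and the shift $\delta$ comes from Canny and Emiris \cite{CE}. The proof of exactness in \cite{DJ} takes global sections of a Koszul complex of sheaves and applies a vanishing theorem of Musta\c{t}\u{a} \cite{Mus}. The determinant is then identified by means of Bernstein's theorem, results of Bender and Telen \cite{BT}, the degree formula for the resultant, a block decomposition of minors, and a Canny--Emiris minor from \cite{DJS}. The recent accounts also go through toric geometry. Groh \cite{Gro} obtains the shifted complex from global sections of sheaves. Groh and Zach \cite[\S1.2]{GZ} find the multiplicity of the eliminant in the determinant, over $\mathbb C$, from direct images at a general point of its zero set. See also the survey \cite[\S4]{CEK}.

Our proof replaces these tools by Proposition \ref{key}: if the system has no zeros at infinity, the homology of $\Kos(C)$ does not depend on $C$. Its proof rests on the identity
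\[
C=(C+\R_{\ge0}u)\cap(C-\R_{\ge0}u),
\]
valid for every convex set $C$ and every vector $u$. Apart from this we need only Hilbert's Nullstellensatz, two textbook facts on Koszul complexes, and the structure of modules over a discrete valuation ring.

Several ingredients have known antecedents. The compatibility of Minkowski addition with convex unions and intersections is familiar from the theory of valuations \cite{Sal}, and Altmann, Flatt and Hille \cite{AFH} turn inclusion--exclusion of polyhedra into exact sequences of toric line bundles. We have not found the induction of Proposition \ref{key} in the literature. The implication $(3)\Rightarrow(1)$ is the density argument of \cite{DJ}, written in one chart. Solving the generic equations for one coefficient each is a classical device \cite{Jou}, as is computing a determinant one prime at a time \cite[Appendix A]{GKZ}.

Section \ref{back} collects definitions and translates the statements of \cite{DJ} into our notation. Section \ref{pf1} contains the induction and the proofs of Theorems \ref{main} and \ref{nss}. Theorem \ref{det} is proved in Section \ref{pf2}.

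\section{Background and basic tools}\label{back}

\subsection{The toric varieties $X_P$ and $X_{P+Q}$}\label{toric}
We follow the conventions of \cite[Chapters 2 and 5]{CLS}. For a vertex $v$ of $P$, let $\Gamma_v:=\R_{\ge0}(P-v)$. This is an $n$-dimensional cone, generated by the vectors $w-v$ with $w$ a vertex of $P$. There is a unique decomposition $v=v_1+\dots+v_k$ with $v_i\in\cA_i$ a vertex of $P_i$, and
\begin{equation}\label{incl}
0\in P_i-v_i\subset P-v\subset\Gamma_v.
\end{equation}
We may therefore define
\[
h_{v,i}:=t^{-v_i}f_i\in R[\Gamma_v],\qquad \cO_v:=R[\Gamma_v]/(h_{v,1},\dots,h_{v,k}).
\]

Suppose that $R=K$ is a field. The variety $X_P$ is covered by the affine charts $U_v$ with coordinate rings $\overline K[\Gamma_v]$, and the torus $(\overline K^*)^n$ is dense in each of them. If $\eta_j$ are the primitive inner normals to the facets of $P$ and $a_{ij}:=-\min_{P_i}\langle\cdot,\eta_j\rangle$, then
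\begin{equation}\label{hom}
F_i=\sum_{b\in\cA_i}f_{i,b}\prod_j x_j^{\langle b,\eta_j\rangle+a_{ij}}.
\end{equation}
The monomial indexed by $b=v_i$ involves only the variables of facets not containing $v$, so it does not vanish over $U_v$. Dividing $F_i$ by it gives $h_{v,i}$. Hence, by Hilbert's Nullstellensatz,
\begin{equation}\label{charts}
F_1,\dots,F_k\text{ have no common zero in }X_P\iff\cO_v=0\text{ for all }v.
\end{equation}

The rest of this subsection serves only to compare our complex with that of \cite{DJ}. Let $Q$ be an integral polytope and $\delta\in\Q^n$. Let the $\eta_j$ now be the primitive inner normals to the facets of $P+Q$, with invariant divisors $D_j$. Define $a_{ij}$ as before and put $b_j:=-\min_Q\langle\cdot,\eta_j\rangle$. Formula \eqref{hom} defines polynomials $F_i'$ in the Cox ring $S'=K[x_j]$ of $X_{P+Q}$. Put $\theta_j:=1$ if $\langle\delta,\eta_j\rangle>0$, and $\theta_j:=0$ otherwise. The degree $\alpha_\delta+\alpha_P+\alpha_Q$ is the class of $\sum_j(-\theta_j+\sum_ia_{ij}+b_j)D_j$.

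In this degree, the $e_J$-summand of the Koszul complex of $F_1',\dots,F_k'$ over $S'$ has one basis monomial for each $m\in\Z^n$ such that
\begin{equation}\label{ineq}
\langle m,\eta_j\rangle+b_j+\sum_{i\notin J}a_{ij}\ \ge\ \theta_j\qquad\text{for all }j.
\end{equation}
The exponent of $x_j$ in that monomial is the difference of the two sides. Choose $\varepsilon>0$ with $|\varepsilon\langle\delta,\eta_j\rangle|<1$ for all $j$. Then $\theta_j=\lceil\varepsilon\langle\delta,\eta_j\rangle\rceil$. As the left side of \eqref{ineq} is an integer, we may replace $\theta_j$ by $\varepsilon\langle\delta,\eta_j\rangle$. The polytope $Q+P^J$ is a Minkowski summand of $P+Q$, so it is cut out by its supporting half-spaces with normals $\eta_j$. Thus \eqref{ineq} says that $m\in Q+\varepsilon\delta+P^J$. Under this indexing, multiplication by $F_i'$ is multiplication by $f_i$. The graded piece is therefore $\Kos(Q+\varepsilon\delta)$, with the same monomial bases.

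\subsection{Koszul complexes}
Let $B$ be a commutative ring, $h_1,\dots,h_k\in B$, and $M$ a $B$-module. We use two standard facts \cite[1.6.5 and 1.6.14]{BH}.
\begin{itemize}
\item[(K1)] Each $h_i$ annihilates the homology of the Koszul complex of $h_1,\dots,h_k$ with coefficients in $M$.
\item[(K2)] If $h_1,\dots,h_k$ is a regular sequence, its Koszul complex over $B$ has no homology in positive degrees.
\end{itemize}

\subsection{Sparse resultants}\label{sr}
Take $k=n+1$, $R=A$ and $f_i=f_i^g$, and let $N$ be the number of the indeterminates $c_{i,b}$. Put
\[
\cO:=A[t^{\pm1}]/(f_1^g,\dots,f_{n+1}^g).
\]
Fix a vertex $v$, and let $c'$ denote the $N-n-1$ indeterminates other than the $c_{i,v_i}$. We have $h_{v,i}-c_{i,v_i}\in\Z[c'][\Gamma_v]$. So $A[\Gamma_v]$ and $A[t^{\pm1}]$ are polynomial rings in $h_{v,1},\dots,h_{v,n+1}$ over $\Z[c'][\Gamma_v]$ and $\Z[c'][t^{\pm1}]$ respectively. It follows that $f_1^g,\dots,f_{n+1}^g$ is a regular sequence in $A[t^{\pm1}]$, and that
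\begin{equation}\label{dom}
\cO_v\simeq\Z[c'][\Gamma_v]\ \subset\ \Z[c'][t^{\pm1}]\simeq\cO.
\end{equation}
These two domains have the same field of fractions $L=\Q(c',t)$, of transcendence degree $N-1$ over $\Q$. Hence
\[
\fq:=\ker(A\to\cO)=\ker(A\to\cO_v)
\]
is a nonzero prime ideal with $\fq\cap\Z=0$. Let $\kappa\subset L$ be the field of fractions of $A/\fq$.

The ring $\cO\otimes\Q$ is the coordinate ring of the incidence variety $\Omega$ of pairs formed by a system and a common zero in the torus. The ideal $\fq$ defines the closure of the image of $\Omega$ under the projection $\pi$ to the space of coefficients. The \emph{sparse resultant} is a primitive equation of the direct image $\pi_*\Omega$ \cite{DS}. Explicitly:
\begin{itemize}
\item If $\fq$ is principal, its generator is the eliminant $\Elim$. Then $\kappa$ has transcendence degree $N-1$, the degree $d:=[L:\kappa]$ of $\pi|_\Omega$ is finite, and $\Res=\pm\Elim^d$.
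\item If $\fq$ is not principal, the image has codimension at least $2$ and $\Res=\pm1$.
\end{itemize}
In \cite{DS,DJ} the coefficients of each polynomial are taken up to a scalar. This changes neither $\Elim$ nor $d$ when every $\cA_i$ has at least two points. When some $\cA_i$ is a single point, the description above gives the usual convention, under which $\Res$ is a power of the corresponding coefficient (see \cite[\S3]{CEK}).

\subsection{Determinants of complexes}
Let
\begin{equation}\label{cx}
0\to V_k\xrightarrow{\Psi_k}\cdots\to V_1\xrightarrow{\Psi_1}V_0\to0
\end{equation}
be an exact complex of finite-dimensional vector spaces with bases $B_j$. Choose tuples $W_j$ in $V_j$ that $\Psi_j$ maps bijectively to a basis of its image, with $W_0$ and $W_{k+1}$ empty. The \emph{determinant} of the complex is
\begin{equation}\label{defdet}
\prod_{j=0}^k{\det}_{B_j}\big(\Psi_{j+1}W_{j+1},\,W_j\big)^{(-1)^j}.
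\end{equation}
Up to sign it does not depend on the $W_j$. Taking $W_j\subset B_j$ gives Cayley's alternating product of minors \cite[Appendix A]{GKZ}. By a \emph{maximal minor} of $\Psi_1$ we mean a minor of order $\dim V_0$, the empty minor being $1$.

\begin{lemma}\label{dvr}
Let $R$ be a discrete valuation ring. Let \eqref{cx} be a complex of finite free $R$-modules with bases $B_j$, such that $H_j=0$ for $j>0$ and $H_0$ has finite length $\ell$. Then the complex is exact over the field of fractions of $R$, and both its determinant and the $\gcd$ of the maximal minors of $\Psi_1$ have valuation $\ell$.
\end{lemma}

\begin{proof}
Exactness over the field of fractions holds because $H_0$ is a torsion module. The image of each $\Psi_j$ is free, so we can take for $W_j$ a lift of an $R$-basis of it. For $j>0$ the tuple $(\Psi_{j+1}W_{j+1},W_j)$ is an $R$-basis of $V_j$, so the corresponding factor of \eqref{defdet} is a unit. The remaining factor is $\det_{B_0}(\Psi_1W_1)$. It generates the ideal of maximal minors, since this ideal depends only on the image of $\Psi_1$. By the Smith normal form, its valuation is the length of $H_0$.
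\end{proof}

\section{Proof of Theorems \ref{main} and \ref{nss}}\label{pf1}

Over a field, the hypothesis of the next proposition means that all common zeros in $X_P$ lie in the torus.

\begin{proposition}\label{key}
Let $R$ be any commutative ring. Suppose that, for each vertex $v$ of $P$, every monomial $t^m\in R[\Gamma_v]$ is invertible in $\cO_v$. Then, for every nonempty convex set $C\subset\R^n$, the inclusion $\Kos(C)\subset\Kos(\R^n)$ induces an isomorphism in homology.
\end{proposition}

\begin{proof}
We must show that $E(C):=\Kos(\R^n)/\Kos(C)$ is exact. For vertices $v,w$ of $P$, write $v\preceq w$ if $C+\R_{\ge0}(w-v)=C$. This relation is reflexive and transitive. We argue, for all $C$ at once, by induction on the number of incomparable pairs of vertices.

Suppose first that there is no such pair. Then some vertex $v$ satisfies $v\preceq w$ for all $w$, so $C+\Gamma_v=C$. In particular $M:=R[t^{\pm1}]/R[C]$ is an $R[\Gamma_v]$-module. By \eqref{incl},
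\[
C+P^J=C+v^J,\qquad\text{where }v^J:=\sum_{i\notin J}v_i.
\]
Dividing the $e_J$-summand by $t^{v^J}$ therefore identifies $E(C)$ with the Koszul complex of $h_{v,1},\dots,h_{v,k}$ with coefficients in $M$. By (K1), its homology is an $\cO_v$-module. Take a lattice point $m$ in the interior of $\Gamma_v$. Since $C$ contains a translate of $\Gamma_v$, each $a\in\Z^n$ satisfies $a+sm\in C$ for all large $s$. So every element of $M$, and hence every homology class, is killed by a power of $t^m$. As $t^m$ is invertible in $\cO_v$, the homology is zero.

Suppose now that $v$ and $w$ are incomparable. Put $u:=w-v$ and, for $D\subset\R^n$,
\[
D_+:=D+\R_{\ge0}u,\qquad D_-:=D-\R_{\ge0}u,\qquad D_0:=D+\R u.
\]
Clearly $D_+\cup D_-=D_0$. If $D$ is convex then also $D_+\cap D_-=D$, because a point of the intersection lies on a segment joining two points of $D$. Apply this to $D=C+P^J$, for which $D_*=C_*+P^J$ for each $*\in\{+,-,0\}$. Comparing monomial bases, we get
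\[
\Kos(C_+)\cap\Kos(C_-)=\Kos(C),\qquad\Kos(C_+)+\Kos(C_-)=\Kos(C_0),
\]
and hence a short exact sequence of complexes
\[
0\to E(C)\to E(C_+)\oplus E(C_-)\to E(C_0)\to0.
\]
For each of the convex sets $C_+$, $C_-$, $C_0$, the pairs that were comparable for $C$ remain so, and $v,w$ become comparable. By induction $E(C_+)$, $E(C_-)$ and $E(C_0)$ are exact. The long exact homology sequence shows that $E(C)$ is exact.
\end{proof}

\begin{example}
In Example \ref{running} one step suffices, with $C_+=[\frac12,\infty)$, $C_-=(-\infty,\frac12]$ and $C_0=\R$. Up to monomial factors, $\Kos(C_+)$, $\Kos(C_-)$ and $\Kos(C_0)$ are the usual Koszul complexes over $R[t]$, $R[t^{-1}]$ and $R[t^{\pm1}]$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. By \eqref{charts} every $\cO_v$ is the zero ring, so Proposition \ref{key} applies. Moreover the $f_i$ generate the unit ideal of $K[t^{\pm1}]$, so $\Kos(\R^n)$ is exact by (K1). Hence $\Kos(C)$ is exact.

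$(2)\Rightarrow(3)$. This is exactness in degree $0$.

$(3)\Rightarrow(1)$. Let $C$ be bounded, with a lattice point in $C+P$. Surjectivity is preserved by field extension, so we may assume $K=\overline K$. Suppose that the $h_{v,i}$ have a common zero $x$ in some chart $U_v$. For $y\in U_v$ consider the polynomials
\[
f_i^y:=f_i-h_{v,i}(y)\,t^{v_i},\qquad1\le i\le k.
\]
They are supported in the $\cA_i$, and $f_i^x=f_i$. Their map $\Psi_1$ is given by a finite matrix whose entries are regular functions of $y$. So the set of $y$ for which it is onto is open, and it contains $x$. It therefore contains a point $y$ of the dense torus. For this point $f_i^y(y)=0$ for all $i$, so every element of the image of $\Psi_1$ vanishes at $y$. But the target contains a monomial, which does not vanish at $y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nss}]
Apply Theorem \ref{main} to $C=Q+\delta$. The existence of the $g_i$ for every $g$ is condition (3).
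\end{proof}

\section{Proof of Theorem \ref{det}}\label{pf2}

We keep the notation of Section \ref{sr}. Let $p$ be any prime element of $A$, possibly a prime number, and let $R$ be the discrete valuation ring $A_{(p)}$. There are two cases.
\begin{itemize}
\item If $\fq\ne(p)$, then $\fq\not\subset(p)$, because $\fq$ is a nonzero prime and $(p)$ has height one. An element of $\fq$ thus becomes a unit in $R$, and $R\otimes_A\cO_v=R\otimes_A\cO=0$ for all $v$. In this case $\ord_p\Res=0$.
\item If $\fq=(p)$, then by \eqref{dom} the localizations $R\otimes_A\cO_v$ and $R\otimes_A\cO$ are rings between $\kappa$ and $L$, with field of fractions $L$. Since $L/\kappa$ is finite, they are fields, so they equal $L$. Monomials are nonzero in $L$, and the length of $L$ over $R$ is $[L:\kappa]=\ord_p\Res$.
\end{itemize}
In both cases Proposition \ref{key} applies to $f_1^g,\dots,f_{n+1}^g$ over $R$. Since these polynomials form a regular sequence in $A[t^{\pm1}]$, (K2) and localization give
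\[
H_j\big(R\otimes_A\Kos(C)\big)=0\quad(j>0),\qquad H_0\big(R\otimes_A\Kos(C)\big)\simeq R\otimes_A\cO,
\]
and the last module has length $\ord_p\Res$. By Lemma \ref{dvr}, the generic complex is exact over $\Q(c_{i,b})$, and both its determinant and the $\gcd$ of the maximal minors of $\Psi_1$ have the same order at $p$ as $\Res$. This holds for every $p$, and $A$ is a unique factorization domain with units $\pm1$. Parts (1) and (2) follow.

For part (3), suppose first that the complex of $f=(f_1,\dots,f_{n+1})$ is exact. Then some maximal minor of the generic $\Psi_1$ does not vanish at $f$. By part (2) this minor is a multiple of $\Res$ in $A$, so $\Res(f)\ne0$.

Conversely, suppose that $\Res(f)\ne0$. As $\Res\neq\pm1$, we have $\Res\in\fq$. So, for every vertex $v$, $\Res$ lies in the ideal of $A[\Gamma_v]$ generated by the generic $h_{v,i}$. After specialization to $f$, this ideal contains the nonzero constant $\Res(f)$. By \eqref{charts}, $F_1,\dots,F_{n+1}$ have no common zero in $X_P$, and the complex is exact by Theorem \ref{main}. \qed

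\end{document}
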